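\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.65cm,right=2.65cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{{\mathbb{R}^n_+}}
\newcommand{\Rm}{{\mathbb{R}^n_-}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Positive solutions with nonlocal Neumann conditions]
{Uniqueness and nondegeneracy for the fractional
Schr\"odinger equation with Neumann conditions:
positive solutions and uniformity in the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $(-\Delta)^su+u=u^p$ in a halfspace of $\R^n$,
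$n\ge3$, under the nonlocal Neumann condition. Dipierro, Medina and Valdinoci
showed that its ground state is unique and nondegenerate when $s$ exceeds a
threshold depending on $n$ and $p$.

We prove that one threshold, depending only on $n$, works for all subcritical
exponents, and also for the extremals of the critical Neumann--Sobolev
inequality.

We also remove the minimality assumption: given $p_0<\frac{n+2}{n-2}$, if $s$
is close to $1$ then, for every $p\in(1,p_0]$, the ground state is the only
positive solution of finite energy, up to tangential translations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solutions of singularly perturbed Schr\"odinger equations which concentrate at
the boundary of a domain are modeled on positive solutions in a halfspace. To
construct such solutions one needs a nondegenerate profile. To describe all of
them one needs a list of all the profiles, since a blow-up limit has no reason
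to minimize the energy.

For the fractional Laplacian in $\R^n$, ground states are unique and
nondegenerate: see \cite{FV} for $s$ close to $1$ and \cite{FL,FLS} for all
$s\in(0,1)$. Arbitrary positive solutions are harder to treat, as discussed in
\cite{FW}. For Dirichlet problems in bounded domains and $s$ close to $1$, they
were studied in \cite{DIS}.

For the nonlocal Neumann condition of \cite{DRV} in a halfspace, the work
closest to ours is that of Dipierro, Medina and Valdinoci \cite{DMV}. They
prove that ground states exist for all $s$, and that, for each fixed
subcritical $p$, they are unique and nondegenerate when $s>s_\star(n,p)$. At
the critical exponent, extremals were shown to exist in \cite{MN} for $s$ close
to $1$ and in \cite{CTW,DDPV} for all $s$. Axial symmetry of decaying classical
solutions was proved in \cite{LT}. We know of no earlier uniqueness result for
nonminimizing solutions or for the critical extremals.

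\medskip

Let us fix the setting. Let $n\ge3$, $s\in(0,1)$, $2^*_s:=\frac{2n}{n-2s}$,
$2^*:=\frac{2n}{n-2}$ and $\R^n_\pm:=\{\pm x_n>0\}$. Let
$K(z):=c_{n,s}|z|^{-n-2s}$ be the kernel of the operator $(-\Delta)^s$ with
symbol $|\xi|^{2s}$. We consider
\begin{equation}\label{pb}
\begin{cases}
(-\Delta)^su+mu=u^p&\text{in }\Rp,\\
\cN_su=0&\text{in }\Rm,
\end{cases}
\qquad
\cN_su(y):=\int_\Rp\big(u(y)-u(x)\big)K(x-y)\,dx,
\end{equation}
either in the \emph{subcritical case} $m>0$, $1<p<2^*_s-1$, or in the
\emph{critical case} $m=0$, $p=2^*_s-1$. The dilation
\begin{equation}\label{dil}
u^{[\ell]}(x):=\ell^{a}u(\ell x),\qquad a:=\frac{2s}{p-1},
\end{equation}
replaces $m$ by $\ell^{2s}m$. Thus the subcritical case is equivalent to the
problem of \cite{DMV}, where $m=1$.

Let $J(x,y):=0$ if $x,y\in\Rm$ and $J(x,y):=K(x-y)$ otherwise, and set
\[
\E_s(u,v):=\frac12\iint_{\R^{2n}}\big(u(x)-u(y)\big)\big(v(x)-v(y)\big)J(x,y)\,dx\,dy,
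\qquad \E_s(u):=\E_s(u,u).
\]
We denote by $X$ the space of functions $u:\R^n\to\R$ with $\E_s(u)<+\infty$
which belong to $L^2(\Rp)$ in the subcritical case, and to $L^{2^*_s}(\Rp)$ in
the critical case. It is a Hilbert space with
\[
\langle u,v\rangle:=\E_s(u,v)+m\int_\Rp uv,\qquad\|u\|^2:=\langle u,u\rangle.
\]

\begin{definition}
A \emph{positive solution} of \eqref{pb} is a function $u\in X\setminus\{0\}$,
$u\ge0$, such that $\langle u,\varphi\rangle=\int_\Rp u^p\varphi$ for all
$\varphi\in X$. It is a \emph{ground state} if it attains
\[
\nu:=\inf_{v\in X\setminus\{0\}}\frac{\|v\|^2}{\|v\|^2_{L^{p+1}(\Rp)}}.
\]
We write $\cK(u)$ for the space of all $w\in X$ such that
$\langle w,\varphi\rangle=p\int_\Rp u^{p-1}w\varphi$ for all $\varphi\in X$.
\end{definition}

Since $\E_s(|v|)<\E_s(v)$ for a competitor $v$ which changes sign, the
minimizers are exactly the nonzero multiples of the ground states. Our first
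result removes the dependence on $p$ from \cite[Theorems 1.2 and 1.3]{DMV}.

\begin{theorem}[Uniformity in the exponent]\label{T1}
There exists $s_\star\in(0,1)$, depending only on $n$, such that, for all
$s\in(s_\star,1)$, all $p\in(1,2^*_s-1)$ and all $m>0$, the ground state $u$ of
\eqref{pb} is unique up to tangential translations, and
\begin{equation}\label{nd}
\cK(u)=\operatorname{span}\{\partial_1u,\dots,\partial_{n-1}u\}.
\end{equation}
\end{theorem}

The second result assumes no minimality, and no bound on the energy or on the
Morse index.

\begin{theorem}[Classification of positive solutions]\label{T2}
Let $p_0\in(1,2^*-1)$. There exists $s_0\in(0,1)$, depending only on $n$ and
$p_0$, such that, for all $s\in(s_0,1)$, $p\in(1,p_0]$ and $m>0$, problem
\eqref{pb} has exactly one positive solution up to tangential translations.
This solution is the ground state and satisfies \eqref{nd}.
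\end{theorem}

The third result concerns the extremals found in \cite{MN,CTW,DDPV}.

\begin{theorem}[The critical exponent]\label{T3}
There exists $s_\star\in(0,1)$, depending only on $n$, such that, for
$s\in(s_\star,1)$, $m=0$ and $p=2^*_s-1$, the ground state $u$ of \eqref{pb} is
unique up to tangential translations and the dilations \eqref{dil}, and
\[
\cK(u)=\operatorname{span}\Big\{\partial_1u,\dots,\partial_{n-1}u,\;
x\cdot\nabla u+\tfrac{n-2s}2u\Big\}.
\]
\end{theorem}

The thresholds come from compactness arguments and are not explicit. We do not
prove uniqueness for all $s\in(0,1)$. We also leave open whether $s_0$ in
Theorem \ref{T2} can be taken independent of $p_0$.

We now compare the proofs with the earlier literature. As in \cite{FV,DIS,DMV},
we let $s\nearrow1$ and pass to the limit in a normalized element of the kernel,
or in a normalized difference of solutions. Three difficulties have to be
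overcome before this scheme applies.

First, the compactness in \cite{DMV} comes from comparing minimal energies. A
general positive solution could instead consist of arbitrarily many bumps along
the normal axis. For $s=1$ this is excluded by even reflection and moving
planes, but even reflection does not preserve the nonlocal problem. We show
that one bump always touches the boundary. We then reflect across a single
horizontal plane near the farthest bump, chosen so that an odd eigenvalue
vanishes. Combining convexity with such an eigenvalue is an idea of Pacella
\cite{Pa}. The new point is the treatment of the exterior data: the
eigenfunction is radially decreasing in the tangential variables, so it
suffices to compare integrals over tangential balls, and the Neumann extension
of the boundary bump decays slowly enough to dominate in this comparison.

Second, as $p\searrow1$ the rescaled equation becomes logarithmic, as is known
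from \cite{WZ} (see \cite{APZ} for the fractional equation in $\R^n$). The
reflection argument uses little beyond the convexity of the nonlinearity, and
is uniform in this limit.

Third, near the critical exponent the limit profile is the Aubin--Talenti
bubble, whose linearization has an additional kernel element. We exclude it
through the orthogonality relation given by scaling, a device used in
\cite{FL,FLS}. Blow-up to the bubble was used for local equations in
\cite{AIIKN} and, in dimensions $3$ and $4$, where the bubble is not in $L^2$,
in \cite{AM}. Here a maximum principle outside a large ball treats all
dimensions at once. It requires no relation between the two small parameters
$1-s$ and $2^*_s-1-p$.

Section \ref{S2} collects general properties of solutions. Section \ref{S3}
localizes positive solutions, and Section \ref{S4} proves Theorem \ref{T2}.
Section \ref{S5} studies ground states near the critical exponent, and Section
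\ref{S6} proves Theorems \ref{T1} and \ref{T3}.

\section{Compactness, symmetry and scaling}\label{S2}

From now on $s\ge\frac78$. We recall that $c_{n,s}\le C(1-s)$. We write
$x=(x',x_n)$, $B_R^+:=B_R\cap\Rp$, $v^\pm:=\max\{\pm v,0\}$ and
$\widetilde v(x):=v(x',|x_n|)$. Balls of $\R^{n-1}$ are denoted by $B'_r$, and
``even'' means even in $x_n$ unless stated otherwise. The form obtained from
$\E_s$ by replacing $J$ with $K$ is denoted by $[\cdot,\cdot]_s$.

Reflection and the fractional Sobolev inequality give, for $v\in X$,
\begin{equation}\label{sob}
[\widetilde v,\widetilde v]_s\le4\E_s(v)\qquad\text{and}\qquad
\|v\|^2_{L^{2^*_s}(\Rp)}\le C_n\E_s(v),
\end{equation}
see \cite[Section 2]{DMV}. If $\varphi\in C^\infty_c(\R^n)$ is even, then
\begin{equation}\label{cross}
\big|2\E_s(v,\varphi)-[\widetilde v,\varphi]_s\big|\le C_\varphi\sqrt{(1-s)\E_s(v)}.
\end{equation}
Indeed, only integrals over $\Rp\times\Rm$ survive in the difference, and the
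integral of $(\varphi(x)-\varphi(y))^2K(x-y)$ over this set is at most
$C_\varphi c_{n,s}$.

For $s\le1$, let $\pi_s$ be the probability density on $\Rp$ proportional to
$|z+e_n|^{-n-2s}$. For $y\in\Rm$ we have
\begin{equation}\label{P}
\cN_sv(y)=\frac{\alpha_s}{|y_n|^{2s}}\big(v(y)-P_sv(y)\big),\qquad
P_sv(y):=\int_\Rp v\big((y',0)+|y_n|z\big)\pi_s(z)\,dz,
\end{equation}
with $0<\alpha_s\le C(1-s)$. Weak solutions of all the Neumann problems below
satisfy $v=P_sv$ in $\Rm$. The moments of order $\frac32$ of $\pi_s$ are
uniformly bounded. Hence, if $\psi$ is smooth and bounded together with its
derivatives, a Taylor expansion at $(y',0)$ gives
\begin{equation}\label{taylor}
\psi(y)-P_s\psi(y)=-\beta_s|y_n|\,\partial_n\psi(y',0)+O(|y_n|^{3/2}),
\qquad\beta_s:=1+\int_\Rp z_n\pi_s\ge1,
\end{equation}
uniformly in $s$. We also use the integration by parts formula of \cite{DRV},
\begin{equation}\label{green}
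\E_s(\psi,\phi)=\int_\Rp\phi\,(-\Delta)^s\psi+\int_\Rm\phi\,\cN_s\psi.
\end{equation}
By truncation of the kernel and dominated convergence, it holds for $\psi$ as
above and $\phi$ bounded with finite energy, if one of them has compact support.

A positive solution $u$ is bounded. This follows from Moser's iteration, as in
\cite[Section 3]{DMV}, preceded in the critical case by the usual Brezis--Kato
step. By interior regularity and the strong maximum principle, $u$ is positive
and smooth in $\{x_n\ne0\}$ and Lipschitz in $\{x_n\ge1\}$. In particular,
$u(x)\to0$ as $|x|\to+\infty$ with $x_n\ge1$.

The following lemma gives compactness up to the boundary without energy bounds.

\begin{lemma}\label{comp}
Let $s_j\nearrow1$ and $x_j\in\overline\Rp$. Let $|v_j|\le M$ in $\R^n$,
$|g_j|\le M$ in $\Rp$ and $\E_{s_j}(v_j)<+\infty$. Suppose that
$\E_{s_j}(v_j,\phi)=\int_\Rp g_j\phi$ for every bounded, compactly supported
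$\phi$ with finite energy.

Then, up to a subsequence, $\widetilde v_j(x_j+\cdot)\to v$ in
$L^\infty_{\rm loc}(\R^n)$, and $-\Delta v=g$ in $\R^n$, where $g$ is the
weak-$*$ limit of $\widetilde g_j(x_j+\cdot)$.
\end{lemma}

\begin{proof}
If $v$ is bounded in $\R^n$ and $(-\Delta)^sv$ is bounded in a ball, then $v$
satisfies a H\"older estimate in smaller balls which is uniform as
$s\nearrow1$, see \cite[Theorem 12.1]{CS}. Also,
$(-\Delta)^s\varphi\to-\Delta\varphi$ in $L^1(\R^n)$ for
$\varphi\in C_c^\infty(\R^n)$. This proves the lemma if $x_{j,n}\to+\infty$.

Otherwise we may assume that $x_j=0$ and that $\widetilde v_j\to v$ locally
uniformly in $\{x_n\ne0\}$. Let $\varphi\in C^\infty_c(\R^n)$ be even. By
\eqref{P} and \eqref{taylor}, $|\cN_s\varphi(y)|\le C(1-s)|y_n|^{3/2-2s}$, while
$|\cN_s\varphi(y)|\le C(1-s)|y|^{-n-2s}$ for large $|y|$. Thus
$\cN_s\varphi\to0$ in $L^1(\Rm)$, and \eqref{green} gives $-\Delta v=g$ in the
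whole of $\R^n$. In particular, $v$ is continuous.

It remains to show that, given $\eta>0$, every boundary point has a
neighborhood in which $|\widetilde v_j-v|\le3\eta$ for large $j$. It suffices to
prove the upper bound near the origin. Take a smooth even function
$\psi_0\ge v+\frac\eta2$, with $\psi_0(0)=v(0)+\eta$, equal to a constant larger
than $M$ outside $B_1$. Take $\zeta\in C_c^\infty(\R,[0,\eta])$ with
\[
\zeta'(0)<0\qquad\text{and}\qquad-\zeta''(0)\ge M+2+\|\Delta\psi_0\|_{L^\infty},
\]
and let $\psi_1:=\psi_0+\zeta(x_n)$. By \eqref{taylor}, there is $\tau>0$,
independent of $j$, such that
\[
-\Delta\psi_1\ge M+1\ \text{ in }\{0<x_n<\tau\},\qquad
\cN_{s_j}\psi_1\ge0\ \text{ in }\{-\tau<x_n<0\}.
\]
Let $\psi:=\psi_1+\zeta_1(x_n)$, where $\zeta_1\ge0$ is smooth, vanishes on
$[0,+\infty)$ and equals $2M$ on $(-\infty,-\tau]$. Both inequalities remain
true for $\psi$, and $(-\Delta)^{s_j}\psi\to-\Delta\psi$ uniformly. For large
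$j$, the function $\phi_j:=(v_j-\psi)^+$ vanishes outside
$B_1\cap\{|x_n|<\tau\}$. Hence, by \eqref{green},
\[
\E_{s_j}(\phi_j)\le\E_{s_j}(v_j-\psi,\phi_j)
=\int_\Rp\big(g_j-(-\Delta)^{s_j}\psi\big)\phi_j-\int_\Rm\phi_j\,\cN_{s_j}\psi\le0.
\]
So $v_j\le\psi\le\psi_0+\eta$ in $\Rp$, and $\psi_0+\eta\le v+3\eta$ near the
origin.
\end{proof}

Let $\sigma$ be the reflection across a hyperplane parallel to $e_n$, let
$\Sigma$ be one of its sides and let $J^\sigma(x,y):=J(x,\sigma y)$. If $w$ is
odd under $\sigma$ and $\phi$ vanishes outside $\Sigma$, then
\begin{equation}\label{odd}
\begin{split}
\E_s(w,\phi)=\mathcal D(w,\phi):={}&\frac12\iint_{\Sigma\times\Sigma}
\big(w(x)-w(y)\big)\big(\phi(x)-\phi(y)\big)(J-J^\sigma)\,dx\,dy\\
&+2\iint_{\Sigma\times\Sigma}w(x)\phi(x)J^\sigma\,dx\,dy.
\end{split}
\end{equation}
Here $J\ge J^\sigma\ge0$ in $\Sigma\times\Sigma$, and
$\mathcal D(\phi,\phi)=\E_s(\phi)+\iint\phi(x)\phi(y)J^\sigma$. The same
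formulas hold for $[\cdot,\cdot]_s$ and any hyperplane, with $K$ in place of
$J$.

The symmetry in the next lemma was proved in \cite{DMV} for ground states, and
in \cite{LT} under pointwise regularity and decay assumptions. We use moving
planes in weak form, as in \cite{JW}.

\begin{lemma}\label{sym}
After a tangential translation, a positive solution $u$ is radial and
nonincreasing in $x'$. We then call it \emph{centered}. In this case,
\begin{equation}\label{stab}
\int_\Rp(pu^{p-1}-m)\varphi^2\le\E_s(\varphi)+c_{n,s}\|\varphi\|_{L^1(\R^n)}^2
\qquad\text{for all }\varphi\in C_c^\infty(\{x_1>2\}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma:=\{x_1>\mu\}$, $w_\mu:=u\circ\sigma-u$ and
$\phi:=w_\mu^-\mathbf 1_\Sigma$. By \eqref{odd}, $\phi\in X$ and
\[
\|\phi\|^2\le-\langle w_\mu,\phi\rangle\le p\int_\Rp u^{p-1}\phi^2
\le\frac p\nu\,\|u\|^{p-1}_{L^{p+1}(\Rp\cap\{\phi>0\})}\|\phi\|^2.
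\]
So $\phi=0$ whenever the norm of $u$ on the right is small, and in particular
for large $\mu$. Let $\mu_0$ be the least number such that $w_\mu\ge0$ in
$\Sigma$ for all $\mu\ge\mu_0$. It is finite because $u\in L^{p+1}(\Rp)$.

If $\mu\ge\mu_0$ and $w_\mu(x)=0$ at some $x\in\Sigma\cap\Rp$, then
\[
0=(-\Delta)^sw_\mu(x)=-\int_\Sigma w_\mu(y)\big(K(x-y)-K(x-\sigma y)\big)\,dy,
\]
and so $w_\mu\equiv0$. If $w_{\mu_0}$ were positive in $\Sigma\cap\Rp$, the norm
above would tend to zero as $\mu\to\mu_0$ by dominated convergence, contradicting
the choice of $\mu_0$. Hence $w_{\mu_0}\equiv0$. This applies to every
tangential direction. Translate $u$ so that it is even in $x_1,\dots,x_{n-1}$.
Then all these symmetry hyperplanes contain the origin, since otherwise $u$
would be periodic in some direction. This proves the first claim.

Now take $\mu=1$. Then $w:=w_1$ is nonnegative in $\Sigma$ and positive in
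$\Sigma\cap\Rp$. For $\varepsilon>0$, let $\phi:=\varphi^2/(w+\varepsilon)$ in
$\Sigma$ and $\phi:=0$ elsewhere. In $\Sigma$ we have $w\phi\le\varphi^2$ and
Picone's inequality
$(w(x)-w(y))(\phi(x)-\phi(y))\le(\varphi(x)-\varphi(y))^2$. Thus, by the
convexity of $t^p$,
\[
\int_\Rp(pu^{p-1}-m)w\phi\le\E_s(w,\phi)\le\mathcal D(\varphi,\varphi).
\]
Letting $\varepsilon\searrow0$ gives \eqref{stab}.
\end{proof}

\begin{lemma}\label{scal}
Let $u$ be a centered positive solution and $\Lambda u:=x\cdot\nabla u+au$. Then
$\partial_1u,\dots,\partial_{n-1}u,\Lambda u$ are linearly independent elements
of $X$, and the first $n-1$ lie in $\cK(u)$. In the critical case,
$\Lambda u\in\cK(u)$. In the subcritical case,
\begin{equation}\label{orth}
\int_\Rp uw=0\qquad\text{for all }w\in\cK(u),
\end{equation}
and all ground states with the same $s$, $p$, $m$ have the same norm in
$L^2(\Rp)$.
\end{lemma}

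\begin{proof}
The function $z_\ell:=(u^{[\ell]}-u)/(\ell-1)$ satisfies
\[
\langle z_\ell,\varphi\rangle=\int_\Rp V_\ell z_\ell\varphi
-m\frac{\ell^{2s}-1}{\ell-1}\int_\Rp u^{[\ell]}\varphi,\qquad
V_\ell:=p\int_0^1\big((1-t)u+tu^{[\ell]}\big)^{p-1}dt.
\]
As $\ell\to1$, we have $V_\ell\to pu^{p-1}$ in $L^{\frac{p+1}{p-1}}(\Rp)$. So
there is a compact set $E\subset\Rp$ such that
$\int_{\Rp\setminus E}V_\ell z_\ell^2\le\frac12\|z_\ell\|^2$ for $\ell$ near
$1$. Since $z_\ell\to\Lambda u$ locally uniformly in $\Rp$, the choice
$\varphi=z_\ell$ shows that $z_\ell$ is bounded in $X$. Hence $\Lambda u\in X$
and
\[
\langle\Lambda u,\varphi\rangle-p\int_\Rp u^{p-1}\Lambda u\,\varphi
=-2sm\int_\Rp u\varphi\qquad\text{for all }\varphi\in X.
\]
This gives \eqref{orth} if $m>0$, and $\Lambda u\in\cK(u)$ if $m=0$. The same
argument with translations gives $\partial_iu\in\cK(u)$ for $i<n$. These
derivatives are independent because $u\in L^{p+1}(\Rp)$, and they are odd in
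$x'$. The function $\Lambda u$ is radial in $x'$, and it is not zero because the
bounded function $u$ is not homogeneous of degree $-a$.

Finally, a ground state satisfies
$\|u\|^2=\int_\Rp u^{p+1}=\nu^{\frac{p+1}{p-1}}$. Differentiating the quotient
that defines $\nu$ along $u(\cdot/\ell)$ at $\ell=1$ gives
\[
2sm\int_\Rp u^2=\Big(\frac{2n}{p+1}-n+2s\Big)\nu^{\frac{p+1}{p-1}}.\qedhere
\]
\end{proof}

\section{Localization of positive solutions}\label{S3}

Fix $p_0\in(1,2^*-1)$. In this section and the next, we dilate the solutions and
multiply them by a constant so that the equation reads
\begin{equation}\label{pbf}
(-\Delta)^su=f_p(u)\ \text{ in }\Rp,\qquad\cN_su=0\ \text{ in }\Rm,\qquad
f_p(t):=\frac{t^p-t}{p-1}.
\end{equation}
The results of Section \ref{S2} apply, with $f_p'(u)$ in place of
$pu^{p-1}-m$. We set $f_1(t):=t\log t$. Then $f_p(t)$ is continuous on
$[1,p_0]\times[0,+\infty)$ and convex in $t$, and $tf_p'(t)-f_p(t)=t^p$.
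Moreover $f_p'(t)\le\frac{(et)^{p-1}-1}{p-1}$, and the right-hand side increases
with $p$. Hence there is $\kappa>0$, depending only on $p_0$, such that
\begin{equation}\label{kappa}
f_p'(t)\le-\kappa\quad\text{and}\quad f_p(t)\le-\kappa t
\qquad\text{for }0<t\le\delta:=e^{-2},\quad p\in[1,p_0].
\end{equation}

We use the following classical facts, valid for $q\in[1,2^*-1)$.
\begin{itemize}
\item[(F1)] The only nonnegative solution of $-\Delta U=U^q$ in $\R^n$ is zero.
See \cite{GS}; the case $q=1$ is elementary.
\item[(F2)] A nontrivial nonnegative solution of $-\Delta U=f_q(U)$ in $\R^n$ is
positive \cite{Va}. If it vanishes at infinity, it is a translate of a uniquely
determined radial decreasing function $Q_q$. See \cite{GNN,Kw} for $q>1$, and
\cite{ST,DMS} for $q=1$, where $Q_1(x)=e^{n/2-|x|^2/4}$.
\item[(F3)] The solutions of $-\Delta w=f_q'(Q_q)w$ in $L^2(\R^n)$ are spanned
by $\partial_1Q_q,\dots,\partial_nQ_q$. See \cite{Kw,CGNT} for $q>1$. For $q=1$
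this is the second eigenspace of $-\Delta+|x|^2/4$.
\end{itemize}

The aim of this section is the following result.

\begin{proposition}\label{loc}
Let $s_j\nearrow1$ and $(1,p_0]\ni p_j\to q$. Let $u_j$ be centered positive
solutions of \eqref{pbf} with $s=s_j$ and $p=p_j$. Then there are $M,R>0$ such
that, along a subsequence,
\[
u_j\le M\ \text{ in }\R^n,\qquad u_j\le\delta\ \text{ in }\Rp\setminus B_R,\qquad
\widetilde u_j\to Q_q\ \text{ in }L^\infty_{\rm loc}(\R^n).
\]
\end{proposition}

We first show that limit profiles are unstable, and that no solution is small
near the boundary.

\begin{lemma}\label{unst}
Let $U$ be a bounded positive solution of $-\Delta U=f_q(U)$ in $\R^n$, with
$q\in[1,p_0]$. Then $\int|\nabla\varphi|^2<\int f_q'(U)\varphi^2$ for some
$\varphi\in C_c^\infty(\R^n)$, which can be taken even if $U$ is even.
\end{lemma}

\begin{proof}
For radial $\eta\in C_c^\infty(\R^n)$, the equation gives
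\begin{equation}\label{Ueta}
0\le\int|\nabla(U\eta)|^2=\int f_q(U)U\eta^2+\int U^2|\nabla\eta|^2.
\end{equation}
If no function $\varphi=U\eta$ has the desired property, it follows that
$\int U^{q+1}\eta^2\le\int U^2|\nabla\eta|^2$. By \eqref{kappa} and the
boundedness of $U$, we have $\kappa U^2\le CU^{q+1}-f_q(U)U$. Using
\eqref{Ueta} again, we obtain $\int U^2\eta^2\le C\int U^2|\nabla\eta|^2$. By
approximation this holds for $\eta=\exp(-\varepsilon\sqrt{1+|x|^2})$, which is
absurd for small $\varepsilon$.
\end{proof}

\begin{lemma}\label{bdry}
Every positive solution of \eqref{pbf} exceeds $1$ somewhere in $\{0<x_n<1\}$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $u$. For $h\in(0,1)$, let
$u_h:=u(\cdot+he_n)$ and $T_h:=\{0<x_n<h\}$. The energy $\E_s(u_h)$ is obtained
from $\E_s(u)$ by discarding all interactions within $\{x_n<h\}$. So $u_h\in X$
and
\[
2\E_s(u,u_h-u)\le\E_s(u_h)-\E_s(u)\le-\int_{T_h}I,\qquad
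I(x):=\int_\Rm\big(u(x)-u(y)\big)^2K(x-y)\,dy.
\]
Let $F(t):=\int_0^tf_p$. By \eqref{sob}, $\|u_h-u\|_{L^2(\Rp)}\le Ch^s$. A
Taylor expansion and the equation give
\[
-\int_{T_h}F(u)=\int_\Rp\big(F(u_h)-F(u)\big)
\le\int_\Rp f_p(u)(u_h-u)+Ch^{2s}\le-\frac12\int_{T_h}I+Ch^{2s}.
\]
Suppose that $u\le1$ in $T_1$. Then $-F(u)\ge cu^2$ there. Since $u$ has a
positive lower bound in $B_1(-2e_n)$, we also have $u^2+I\ge c$ in $B_1^+$.
Hence $ch\le Ch^{2s}$ for all small $h$, which is false because $2s>1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{loc}]
We pass to subsequences without mention. All constants are independent of $j$.

\smallskip
\noindent{\bf Step 1. The uniform bound.}
Suppose that $M_j:=\sup u_j\to+\infty$. Define $r_j$ by
$r_j^{-2s_j}:=f_{p_j}(M_j)/M_j\ge\log M_j$. The function
$v_j:=u_j(r_j\,\cdot)/M_j$ has supremum $1$ in $\Rp$, and solves the Neumann
problem with right-hand side $v_j^{p_j}+r_j^{2s_j}f_{p_j}(v_j)$. Lemma
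\ref{comp}, applied at points where $v_j\to1$, produces a nontrivial nonnegative
solution of $-\Delta U=U^q$. This contradicts (F1). Hence $u_j\le M$.

\smallskip
\noindent{\bf Step 2. Confinement to a cylinder.}
We claim that there is $R_0$ such that, for large $j$,
\begin{equation}\label{tube}
u_j\le\delta\qquad\text{in }\Rp\cap\{|x'|\ge R_0\}.
\end{equation}
Otherwise $u_j(\rho_je_1+t_je_n)>\delta$, with $\rho_j\to+\infty$ and $t_j>0$.
Apply Lemma \ref{comp} with $x_j:=\rho_je_1+t_je_n$ if $t_j\to+\infty$, and with
$x_j:=\rho_je_1$ if $t_j$ is bounded. The limit $U$ is a bounded positive
solution of $-\Delta U=f_q(U)$, which is even in the second case. Take $\varphi$
from Lemma \ref{unst} and insert $\varphi(\cdot-x_j)$ in \eqref{stab}. In the
limit, using \eqref{cross} in the second case, we find
$\int f_q'(U)\varphi^2\le\int|\nabla\varphi|^2$. This contradiction proves
\eqref{tube}.

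By Lemma \ref{bdry}, $u_j(te_n)>1$ for some $t\in(0,1)$. So $\widetilde u_j$
converges in $L^\infty_{\rm loc}(\R^n)$ to a positive solution $U_0$ of the
limit equation, and
\begin{equation}\label{low}
u_j\ge c\qquad\text{in }B_4^+.
\end{equation}
Let $d_j:=\max\{t>0:u_j(te_n)\ge\delta\}$. Then $u_j\le\delta$ in $\Rp$ outside
the cylinder $B'_{R_0}\times(0,d_j)$.

If $d_j$ is bounded, the proof is complete. Indeed, in that case the bounded
function $U_0$ satisfies $-\Delta U_0+\kappa U_0\le0$ outside a ball, so it
vanishes at infinity. Since it is even in every variable, it equals $Q_q$ by
(F2).

We therefore suppose that $d_j\to+\infty$ and seek a contradiction. From now on
$j$ is large, and we write $u$, $s$, $d$, $f$ for $u_j$, $s_j$, $d_j$,
$f_{p_j}$.

\smallskip
\noindent{\bf Step 3. Integral bounds.}
Testing the equation with $\min\{u/\varepsilon,1\}$ and letting
$\varepsilon\searrow0$ gives $\int_\Rp f(u)^-\le\int_\Rp f(u)^+$. The cylinder
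has measure $Cd$, and $f(u)\le-\kappa u$ outside it. Therefore
\begin{equation}\label{L1}
\int_\Rp\big(u+|f(u)|\big)\le Cd.
\end{equation}
Since $\int_{\R^{n-1}}\pi_s(z',z_n)\,dz'=2s(1+z_n)^{-1-2s}\le2$, it follows that
\begin{equation}\label{slice}
\int_{\R^{n-1}}u(y',-t)\,dy'\le\frac{Cd}t\qquad\text{for all }t>0.
\end{equation}
To deal with small $t$, fix a nontrivial $\eta\in C_c^\infty(B_1(2e_n))$ with
$\eta\ge0$, and let $\eta_z:=\eta(\cdot-(z,0))$ for $z\in\R^{n-1}$. The equation
gives
\[
\int_\Rm u\,(K*\eta_z)=\int_\Rp\big(u\,(-\Delta)^s\eta_z-f(u)\eta_z\big).
\]
We integrate in $z$, using \eqref{L1} and
$|(-\Delta)^s\eta(x)|\le C(1+|x|)^{-n-1}$. This yields
$c_{n,s}\int_{\{-1<y_n<0\}}u\le Cd$. Together with \eqref{L1} and
\eqref{slice}, this shows that
\begin{equation}\label{rho}
\int_{\R^n}\varrho\le Cd,\qquad\text{where}\quad
\varrho(y):=\begin{cases}u(y)&\text{if }y_n>0,\\
c_{n,s}(1+|y_n|)^{-1/4}u(y)&\text{if }y_n<0.\end{cases}
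\end{equation}

\smallskip
\noindent{\bf Step 4. Decay beyond the farthest bump.}
We claim that
\begin{equation}\label{upper}
\int_{B'_r}u(x',\tau)\,dx'\le\frac C{\sqrt\tau}
\min\Big\{\frac{r^{n-1}}{\tau^n},\frac1\tau\Big\}
\qquad\text{for all }r>0,\quad\tau\ge\frac{3d}2.
\end{equation}
Let $G>0$ be the fundamental solution of $(-\Delta)^s+\kappa$ in $\R^n$. Its
integral is $1/\kappa$, and its symbol $\varsigma$ satisfies
$|\partial^\beta(\varsigma-1/\kappa)|\le C_\beta|\xi|^{2s-|\beta|}$ uniformly in
$s$. A dyadic decomposition thus gives $|D^kG(z)|\le C_k|z|^{-n-2s-k}$.

Fix $x$ with $x_n=\tau\ge\frac{3d}2$. Let $\chi(y):=\chi_0(y_n-d)$, where
$\chi_0$ is smooth, nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,+\infty)$. Set
\[
\varphi:=\chi\,G(x-\cdot),\qquad h:=(1-\chi)\,G(x-\cdot),\qquad
\Theta:=(-\Delta)^sh+\kappa h.
\]
Then $(-\Delta)^s\varphi+\kappa\varphi+\Theta$ is the Dirac mass at $x$. On the
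support of $\varphi$ we have $(-\Delta)^su+\kappa u\le0$, by \eqref{kappa}.
Pairing with mollifications of $u$ and passing to the limit, we obtain
$u(x)\le\int_{\R^n}u\,\Theta$.

Let $\omega(y):=(\tau+|x-y|)^{-n-2s}$. On the support of $h$ we have
$|x-y|\ge\tau/4$, so $|D^kh|\le C\omega$ for $k\le2$. Since
$\int_{\{|z|>1\}}\omega(y+z)|z|^{-n-2s}dz\le C\omega(y)$, it follows that
$|\Theta|\le C\omega$. For $y\in\Rm$ we gain a factor $c_{n,s}$:
\[
\Theta(y)=\int_{\{z_n>d\}}\varphi(z)K(z-y)\,dz\le Cc_{n,s}\,\omega(y),
\]
as one sees by separating the regions $|z-y|\ge|x-y|/2$ and $|z-x|\ge|x-y|/2$.
For such $y$ we also have $1+|y_n|\le\tau+|x-y|$. As $2s-\frac14\ge\frac32$, we
conclude that
\[
u(x)\le C\int_{\R^n}\frac{\varrho(y)\,dy}{(\tau+|x-y|)^{n+3/2}}.
\]
By \eqref{rho}, $u(x',\tau)\le Cd\,\tau^{-n-3/2}$ and
$\int_{\R^{n-1}}u(x',\tau)\,dx'\le Cd\,\tau^{-5/2}$. Since $d\le\tau$, this
proves \eqref{upper}.

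\smallskip
\noindent{\bf Step 5. Choice of the reflection plane.}
For $\lambda\ge1$, let
\[
\Omega_\lambda:=\{0<x_n<2\lambda\},\qquad\sigma x:=(x',2\lambda-x_n),\qquad
V_\lambda(x):=f'\big(u(x',\lambda+|x_n-\lambda|)\big).
\]
The function $V_\lambda$ is bounded, because $p_j>1$. It is radial and
nonincreasing in $x'$, and $V_\lambda\le-\kappa$ outside a bounded set. Let
$\mu(\lambda)$ be the infimum of $[\Phi,\Phi]_s-\int V_\lambda\Phi^2$ among the
functions $\Phi\in H^s(\R^n)$ which are odd under $\sigma$, vanish outside
$\Omega_\lambda$ and have $L^2$ norm $1$. Rescaling $\Omega_\lambda$ to
$\Omega_1$ shows that $\mu$ is continuous, since $V_\lambda(\lambda\,\cdot)$
depends continuously on $\lambda$ in $L^\infty(\Omega_1)$.

By \eqref{kappa}, $\mu(d)\ge\kappa$. On the other hand, $u_j(d_je_n)=\delta$, so
$u_j(\cdot+d_je_n)$ converges locally uniformly to a bounded positive solution
of the limit equation. Lemma \ref{unst} provides a test function for this limit,
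supported in some ball $B_L$. Translating it by $de_n$ and extending it oddly,
we obtain $\mu(d-L-1)<0$ for large $j$: the interaction between the two copies
is $O(c_{n,s})$. We can therefore fix $\lambda\in(d-L-1,d)$ with
$\mu(\lambda)=0$. We write $\Omega$ and $V$ for $\Omega_\lambda$ and
$V_\lambda$.

This infimum is attained. Indeed, $(V+\kappa)^+$ has bounded support, so the
weak limit $\Phi$ of a minimizing sequence satisfies
$\int(V+\kappa)^+\Phi^2\ge\kappa$ and $[\Phi,\Phi]_s\le\int V\Phi^2$.

For fixed $x_n,y_n>\lambda$,
\begin{equation}\label{ker}
K(x-y)-K(x-\sigma y)\quad\text{is a positive decreasing function of }|x'-y'|.
\end{equation}
In $\{x_n>\lambda\}$, replace each slice $\Phi(\cdot,x_n)$ by the symmetric
decreasing rearrangement of its modulus. This does not increase
$[\Phi,\Phi]_s$, by \eqref{odd}, \eqref{ker} and Riesz's inequality on pairs of
slices. It does not decrease $\int V\Phi^2$, by the Hardy--Littlewood
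inequality. So we may assume that, in $\{x_n>\lambda\}$, the minimizer $\Phi$ is
nonnegative, and radial and nonincreasing in $x'$.

It solves $(-\Delta)^s\Phi=V\Phi$ weakly in $\Omega$. Testing with
$\max\{-1,\min\{\Phi/\varepsilon,1\}\}$ and letting $\varepsilon\searrow0$, we
get $\kappa\int|\Phi|\le\int(V+\kappa)^+|\Phi|$. Hence $\Phi\in L^1(\R^n)$.

\smallskip
\noindent{\bf Step 6. The contradiction.}
The bounded function $w:=u\circ\sigma-u$ is odd under $\sigma$, and it satisfies
$(-\Delta)^sw=g:=f(u\circ\sigma)-f(u)$ in $\Omega$. By convexity, $g\ge Vw$ in
the upper half of $\Omega$. Thus $(g-Vw)\Phi\ge0$ in the whole of $\Omega$.

Let $G_\Omega$ be the Dirichlet Green operator of $(-\Delta)^s$ in the slab
$\Omega$. We use the Green--Poisson representation: if $w$ is bounded in $\R^n$
and $(-\Delta)^sw=g$ is bounded in $\Omega$, then
\[
w=G_\Omega g+G_\Omega\big(K*(w\mathbf 1_{\Omega^c})\big)
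\qquad\text{and}\qquad G_\Omega(K*\mathbf 1_{\Omega^c})=1\qquad\text{in }\Omega.
\]
This is the Ikeda--Watanabe formula, see \cite{IW,Bo,BB}. There is no term on
$\partial\Omega$ or at infinity, because the stable process leaves a slab in
bounded mean time and does so by a jump. We multiply the representation by
$V\Phi\in L^1$, integrate, and use $G_\Omega(V\Phi)=\Phi$. All integrals
converge absolutely, and we obtain
\begin{equation}\label{key}
2\int_{\{y_n>2\lambda\}}w\,(K*\Phi)=\int_{\Omega^c}w\,(K*\Phi)
=-\int_\Omega(g-Vw)\Phi\le0.
\end{equation}

For $y_n>2\lambda$ we have
$K*\Phi(y)=\int_{\{x_n>\lambda\}}\Phi(x)\big(K(x-y)-K(x-\sigma y)\big)dx$.
Convolutions of radial nonincreasing functions are radial and nonincreasing. So,
by \eqref{ker}, $K*\Phi(\cdot,y_n)$ is positive, radial and nonincreasing, and
it vanishes at infinity. By the layer cake formula, \eqref{key} is contradicted
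once we show that
\begin{equation}\label{major}
\int_{B'_r}w(y',2\lambda+t)\,dy'
=\int_{B'_r}\big(u(y',-t)-u(y',2\lambda+t)\big)\,dy'>0
\qquad\text{for all }r,t>0.
\end{equation}

By \eqref{low} and the identity $u=P_su$, we have
$u(y',-t)\ge c(1+t)^{-n}$ for $|y'|\le1+t$. To see this, restrict the average in
\eqref{P} to $B_t((y',0))\cap\Rp$ if $t\le1$, and to $B_1^+$ if $t\ge1$. Hence
\[
\int_{B'_r}u(y',-t)\,dy'\ge c\min\Big\{\frac{r^{n-1}}{(1+t)^n},\frac1{1+t}\Big\}.
\]
Since $\tau:=2\lambda+t\ge\max\{1+t,\frac{3d}2\}$ and $d\to+\infty$, this and
\eqref{upper} give \eqref{major} for large $j$.
\end{proof}

\section{Classification of positive solutions and proof of Theorem \ref{T2}}\label{S4}

With Proposition \ref{loc} at hand, we can conclude along the lines of
\cite[Sections 6 and 7]{DMV}.

\begin{proof}[Proof of Theorem \ref{T2}]
For $s$ close to $1$ we have $p_0<2^*_s-1$, and a ground state exists by
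\cite[Theorem 1.4]{DMV}. Suppose that the theorem fails along $s_j\nearrow1$ and
$p_j\to q\in[1,p_0]$. By Lemmata \ref{sym} and \ref{scal}, there are two
possibilities for \eqref{pbf}.

The first is that there are distinct centered positive solutions $u_j$ and
$v_j$. We then let $w_j$ be a nonzero multiple of $u_j-v_j$, so that
\begin{equation}\label{mom}
\int_{B_1^+}x_i\,w_j=0\qquad\text{for }i=1,\dots,n-1.
\end{equation}
The second is that a centered positive solution $u_j$ has $\dim\cK(u_j)\ge n$.
We then set $v_j:=u_j$ and choose $w_j\in\cK(u_j)\setminus\{0\}$ satisfying
\eqref{mom}.

In both cases we normalize $\|w_j\|_{L^2(\Rp)}=1$, and we have
\[
\E_{s_j}(w_j,\varphi)=\int_\Rp V_jw_j\varphi\quad\text{for all }\varphi\in X,
\qquad V_j:=\int_0^1f_{p_j}'\big((1-t)v_j+tu_j\big)\,dt.
\]
By Proposition \ref{loc} and \eqref{kappa}, along a subsequence, $V_j\le C$ in
$\Rp$, $V_j\le-\kappa$ in $\Rp\setminus B_R$, and $\widetilde V_j\to f_q'(Q_q)$
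in $L^\infty_{\rm loc}(\R^n)$. Taking $\varphi=w_j$ gives
\[
\E_{s_j}(w_j)+\kappa\le C\int_{B_R^+}w_j^2\le C.
\]
By \eqref{sob}, $\widetilde w_j$ is bounded in $H^{1/2}(\R^n)$. So a subsequence
converges in $L^2_{\rm loc}(\R^n)$ to an even function $w\in L^2(\R^n)$, and the
last display shows that $w\ne0$. By \eqref{cross}, $-\Delta w=f_q'(Q_q)w$. Since
$w$ is even, (F3) gives $w=\sum_{i<n}b_i\partial_iQ_q$. Now \eqref{mom} forces
every $b_i$ to vanish, a contradiction.
\end{proof}

\section{Asymptotic analysis near the critical exponent}\label{S5}

In this section $s_j\nearrow1$ and $p_j\to2^*-1$, and each triple
$(s_j,p_j,m_j)$ is either subcritical or critical. The corresponding space,
norm, scalar product and infimum carry the index $j$, and
$a_j:=\frac{2s_j}{p_j-1}\to\frac{n-2}2$. Let
\[
W(x):=\Big(1+\frac{|x|^2}{n(n-2)}\Big)^{-\frac{n-2}2},\qquad
Z:=x\cdot\nabla W+\frac{n-2}2W.
\]
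We recall that $-\Delta W=W^{2^*-1}$. Up to multiples, translations and
dilations, $W$ is the only extremal of the sharp inequality
$S\|U\|_{L^{2^*}(\R^n)}^2\le\|\nabla U\|_{L^2(\R^n)}^2$. The solutions of
$-\Delta w=(2^*-1)W^{2^*-2}w$ in $\dot H^1(\R^n)$ are spanned by
$\partial_1W,\dots,\partial_nW$ and $Z$. See \cite{Ta,BE}.

We call a sequence of potentials $V_j\ge0$ \emph{tight} if, for every
$\varepsilon>0$, there is $R>0$ such that, for large $j$,
\[
\int_{\Rp\setminus B_R}V_j\varphi^2\le\varepsilon\|\varphi\|_j^2
\qquad\text{for all }\varphi\in X_j.
\]
A ground state is \emph{normalized} if it is centered and its supremum is $1$.
This can always be arranged by \eqref{dil}, at the price of changing $m$.

\begin{lemma}\label{bub}
Let $u_j$ be normalized ground states. Then $m_j\to0$, $\widetilde u_j\to W$ in
$L^\infty_{\rm loc}(\R^n)$, and $u_j^{p_j-1}$ is tight.
\end{lemma}

\begin{proof}
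It suffices to argue along subsequences. Testing the equation with $u_j$ gives
$m_j\le1$, so we may assume that $m_j\to m$. We test $\nu_j$ with a fixed even
function in $C_c^\infty(\R^n)$ and use \eqref{cross}. Optimizing over this
function and its dilations gives $\limsup\nu_j\le2^{-2/n}S$. Therefore
\begin{equation}\label{half}
\limsup_{j\to+\infty}\int_\Rp u_j^{p_j+1}
=\limsup_{j\to+\infty}\nu_j^{\frac{p_j+1}{p_j-1}}\le\frac12S^{n/2}.
\end{equation}
Choose $t_j>0$ with $u_j(t_je_n)\to1$. Apply Lemma \ref{comp} with $x_j:=t_je_n$
if $t_j\to+\infty$, and with $x_j:=0$ if $t_j$ is bounded. The limit $U$ has
maximum $1$, solves $-\Delta U+mU=U^{2^*-1}$, and belongs to $L^{2^*}(\R^n)$ by
Fatou's lemma. Testing with $U$ times a cutoff, we find
\[
S\|U\|^2_{L^{2^*}(\R^n)}\le\int_{\R^n}\big(|\nabla U|^2+mU^2\big)=\int_{\R^n}U^{2^*},
\]
and so $\int_{\R^n}U^{2^*}\ge S^{n/2}$. If $t_j\to+\infty$, this contradicts
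\eqref{half}. Hence $t_j$ is bounded and $U$ is even in every variable. Then
\eqref{half} forces equality in the last display, so that $m=0$ and $U=W$.

Since $\int_\Rp W^{2^*}=\frac12S^{n/2}$, we also obtain $\nu_j\to2^{-2/n}S$ and
\[
\limsup_{j\to+\infty}\int_{\Rp\setminus B_R}u_j^{p_j+1}\le\int_{\Rp\setminus B_R}W^{2^*}.
\]
Tightness follows from H\"older's inequality and the definition of $\nu_j$.
\end{proof}

The next lemma turns local convergence into a sign near infinity. A positive
core acts on distant points through the kernel. It is outweighed by the negative
tail of the limit, because $|x|^{2-n}$ is not integrable at infinity.

\begin{lemma}\label{sign}
Let $V_j$ be tight. Let $w_j\in X_j$ satisfy $w_j=P_{s_j}w_j$ in $\Rm$ and
\[
\langle w_j,\varphi\rangle_j\le\int_\Rp V_jw_j^+\varphi
\qquad\text{for all nonnegative }\varphi\in X_j.
\]
Suppose that $|w_j(x)|\le C(1+|x|^{-\frac{n-1}2})$ in $\Rp$, and that
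$\widetilde w_j\to w$ in $L^\infty_{\rm loc}(\R^n\setminus\{0\})$, where $w$ is
continuous in $\R^n$ and $|x|^{n-2}w(x)$ has a finite negative limit at
infinity.

Then there is $R_1>0$ such that $w_j\le0$ outside $B_{R_1}$ for large $j$.
\end{lemma}

\begin{proof}
Let $\overline w:=w$ in $\Rp$ and $\overline w:=P_1w$ in $\Rm$. As a function of
$x\in\Rp$, the kernel of $P_s$ at $y$ is comparable to
$|y_n|^{2s}|x-y|^{-n-2s}$. In particular it is at most $C|y|^{-n}$ for
$|x|\le|y|/2$. So the bound on $|w_j|$ extends to $\Rm$. Since also
$\pi_{s_j}\to\pi_1$ in $L^1$, we have $w_j\to\overline w$ in
$L^\infty_{\rm loc}(\R^n\setminus\{0\})$ and in $L^1_{\rm loc}(\R^n)$.

The function $w^+$ has compact support, so $P_1w^+(y)\le C|y|^{-n}$ for large
$|y|$. Restricting \eqref{P} to $z\in B_{1/2}(e_n)$ gives
$P_1w^-(y)\ge c|y|^{2-n}$ for large $|y|$. Hence
$\overline w(x)\le-c|x|^{2-n}$ outside a ball of $\R^n$. We can thus fix $R$ so
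large that, for large $j$, the tightness inequality holds with
$\varepsilon=\frac12$, that $w_j<0$ in $B_{3R}\setminus B_R$, and that
\[
\int_Dw_j^-\ge2^{n+2}\int_Dw_j^+\qquad\text{for both }D=B_R\text{ and }D=B_R^+.
\]
For $|x|\ge3R$, the kernel $K(x-\cdot)$ varies on $B_R$ by a factor of at most
$2^{n+2}$. Hence $\int_{B_R}w_j(y)J(x,y)\,dy\le0$, whether $x\in\Rp$ or
$x\in\Rm$.

Let $\phi:=w_j^+\mathbf 1_{\R^n\setminus B_{3R}}$. It belongs to $X_j$, because
$w_j^+$ is square integrable in $B_R$ and vanishes in $B_{3R}\setminus B_R$.
Since $\phi\,(w_j-\phi)=0$ everywhere and $w_j-\phi\le0$ outside $B_R$,
\[
\langle w_j-\phi,\phi\rangle_j
=-\iint_{\R^{2n}}\phi(x)\,(w_j-\phi)(y)\,J(x,y)\,dx\,dy\ge0.
\]
Consequently
$\|\phi\|_j^2\le\langle w_j,\phi\rangle_j\le\int_\Rp V_j\phi^2\le\frac12\|\phi\|_j^2$,
and $\phi=0$.
\end{proof}

\begin{lemma}\label{decay}
Normalized ground states satisfy $u_j(x)\le C|x|^{-a_j-\frac13}$ in $\Rp$ for
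large $j$.
\end{lemma}

\begin{proof}
The function $u_j^{[1/2]}$ solves \eqref{pb} with $m=2^{-2s_j}m_j\le m_j$. Hence
$z_j:=\frac34u_j^{[1/2]}$ satisfies
$\langle z_j,\varphi\rangle_j\ge\int_\Rp z_j^{p_j}\varphi$ for $\varphi\ge0$. We
apply Lemma \ref{sign} to $w_j:=u_j-z_j$, with $V_j:=p_ju_j^{p_j-1}$. The limit
$W-\frac342^{-\frac{n-2}2}W(\cdot/2)$ has the required behavior at infinity,
because $\frac342^{\frac{n-2}2}>1$. Since $\frac34<2^{-1/3}$, we obtain
\[
u_j(x)\le2^{-a_j-\frac13}u_j(x/2)\qquad\text{for }|x|\ge R_1.
\]
The claim follows by iteration, as $u_j\le1$.
\end{proof}

\begin{lemma}\label{lin}
Let $V_j$ be tight and uniformly bounded, with $m_j\to0$ and
$\widetilde V_j\to(2^*-1)W^{2^*-2}$ in $L^\infty_{\rm loc}(\R^n)$. Let
$w_j\in X_j$ satisfy $\|w_j\|_j=1$, \eqref{mom} and
\[
\langle w_j,\varphi\rangle_j=\int_\Rp V_jw_j\varphi\qquad\text{for all }\varphi\in X_j.
\]
Then $w_j$ is uniformly bounded. Up to a subsequence and a change of sign,
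$\widetilde w_j\to bZ$ in $L^\infty_{\rm loc}(\R^n)$ for some $b>0$.
\end{lemma}

\begin{proof}
By \eqref{sob}, the norm of $w_j$ in $L^{2^*_{s_j}}(\Rp)$ is bounded. Testing
with truncations of $|w_j|^{2\beta-2}w_j$ gives, for $\beta\ge1$,
\[
\|w_j\|_{L^{2^*_{s_j}\beta}(\Rp)}\le(C\beta)^{\frac1{2\beta}}\|w_j\|_{L^{2\beta}(\Rp)}.
\]
Iterating from $2\beta=2^*_{s_j}$ gives a uniform bound in $L^\infty$. By Lemma
\ref{comp}, a subsequence of $\widetilde w_j$ converges in
$L^\infty_{\rm loc}(\R^n)$ to an even solution $w$ of
$-\Delta w=(2^*-1)W^{2^*-2}w$. By Fatou's lemma $w\in L^{2^*}(\R^n)$, and then
$w\in\dot H^1(\R^n)$ by the equation. Tightness gives
$1=\int_\Rp V_jw_j^2\le\frac12+C\int_{B_R^+}w_j^2$ for some $R$, so $w\ne0$.
Evenness and \eqref{mom} exclude the components of $w$ along
$\partial_1W,\dots,\partial_nW$.
\end{proof}

\section{Uniformity in the exponent and proofs of Theorems \ref{T1} and \ref{T3}}\label{S6}

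We first observe that, for all sufficiently large $R$,
\begin{equation}\label{WZ}
\frac{R^3}2\,\frac d{dR}\Big(\frac1{R^2}\int_{B_R}W^2\Big)
=\frac R2\int_{\partial B_R}W^2-\int_{B_R}W^2=\int_{B_R}WZ<0.
\end{equation}
Indeed, if $n\ge5$ the middle expression tends to $-\int_{\R^n}W^2$. If
$n\in\{3,4\}$, then $WZ\le-c|x|^{4-2n}$ near infinity, and the last integral
tends to $-\infty$.

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that the statement fails along $s_j\nearrow1$ and
$p_j\in(1,2^*_{s_j}-1)$. By Theorem \ref{T2}, $p_j\to2^*-1$, so that Section
\ref{S5} applies. Along a subsequence, either \eqref{nd} or uniqueness fails for
every $j$.

\smallskip
\noindent{\bf Step 1. Nondegeneracy.}
Suppose that \eqref{nd} fails for normalized ground states $u_j$. By Lemma
\ref{scal}, $\dim\cK(u_j)\ge n$. So there is $w_j\in\cK(u_j)$ satisfying
$\|w_j\|_j=1$ and \eqref{mom}. By Lemmata \ref{bub} and \ref{lin}, we may assume
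that $\widetilde w_j\to bZ$ with $b>0$. Since $|x|^{n-2}Z(x)$ has a negative
limit, Lemma \ref{sign} applies. For a large fixed $R$, \eqref{orth} and
\eqref{WZ} then give the contradiction
\[
0=\int_\Rp u_jw_j\le\int_{B_R^+}u_jw_j\longrightarrow b\int_{B_R^+}WZ<0.
\]

\smallskip
\noindent{\bf Step 2. Two ground states have asymptotically the same height.}
Suppose that $u_j\ne v_j$ are centered ground states of the same problem. After
a common dilation, and exchanging them if necessary, we may assume that $v_j$ is
normalized and that $\sup u_j=\ell_j^{a_j}$, with $\ell_j\ge1$. Then
$u_j=\widehat u_j^{\,[\ell_j]}$, where $\widehat u_j$ is a normalized ground
state for $m=\ell_j^{-2s_j}m_j$. The tightness inequality is invariant under
this dilation, with $R$ replaced by $R/\ell_j\le R$. So both $u_j^{p_j-1}$ and
$v_j^{p_j-1}$ are tight. By Lemma \ref{scal},
\begin{equation}\label{mass}
\int_\Rp(u_j+v_j)(u_j-v_j)=0.
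\end{equation}

We claim that $\ell_j\to1$. If not, we may assume that
$\ell_j\to\ell\in(1,+\infty]$. Let $W_\ell:=\ell^{\frac{n-2}2}W(\ell\,\cdot)$ if
$\ell$ is finite, and $W_\infty:=0$. Lemma \ref{decay}, applied to
$\widehat u_j$, gives
\[
u_j(x)\le C\ell_j^{-\frac13}|x|^{-a_j-\frac13}\le C\big(1+|x|^{-\frac{n-1}2}\big)
\qquad\text{in }\Rp.
\]
By this and Lemma \ref{bub}, $\widetilde u_j\to W_\ell$ in
$L^\infty_{\rm loc}(\R^n\setminus\{0\})$ and in $L^2_{\rm loc}(\R^n)$. As
$\ell>1$, the function $|x|^{n-2}(W_\ell-W)$ has a negative limit at infinity.
Thus Lemma \ref{sign} applies to $u_j-v_j$, with $V_j:=p_ju_j^{p_j-1}$. For a
large fixed $R$, \eqref{mass} yields
\[
0\le\lim_{j\to+\infty}\int_{B_R^+}(u_j^2-v_j^2)=\frac12\int_{B_R}(W_\ell^2-W^2).
\]
The right-hand side is negative. This is clear if $\ell=+\infty$. Otherwise it
follows from \eqref{WZ}, since
$\int_{B_R}W_\ell^2=\ell^{-2}\int_{B_{\ell R}}W^2$. The claim is proved.

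\smallskip
\noindent{\bf Step 3. Uniqueness.}
Both $\widetilde u_j$ and $\widetilde v_j$ are now uniformly bounded and converge
to $W$. Lemma \ref{lin} applies to
\begin{equation}\label{diff}
w_j:=\frac{u_j-v_j}{\|u_j-v_j\|_j},\qquad
V_j:=p_j\int_0^1\big((1-t)v_j+tu_j\big)^{p_j-1}dt.
\end{equation}
After a change of sign if needed, $\widetilde w_j\to bZ$ with $b>0$. By Lemma
\ref{sign}, \eqref{mass} and \eqref{WZ}, for a large fixed $R$,
\[
0=\int_\Rp(u_j+v_j)w_j\le\int_{B_R^+}(u_j+v_j)w_j\longrightarrow2b\int_{B_R^+}WZ<0.
\]
This contradiction ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $s_j\nearrow1$, $m_j=0$ and $p_j=2^*_{s_j}-1$, and let $u_j$ be normalized
ground states. By Lemma \ref{scal}, the $n$ functions in the statement are
independent elements of $\cK(u_j)$. If $\dim\cK(u_j)\ge n+1$ along a
subsequence, we can choose $w_j\in\cK(u_j)$ satisfying $\|w_j\|_j=1$,
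\eqref{mom} and $\int_{B_1^+}Zw_j=0$. This contradicts Lemma \ref{lin}.

Suppose next that $u_j\ne v_j$ are normalized ground states. Lemma \ref{lin}
applies to \eqref{diff}. Since $Z(0)>0$, after exchanging $u_j$ and $v_j$ if
needed, there are $r,c>0$ such that
\[
u_j\ge v_j+c\,\|u_j-v_j\|_j\qquad\text{in }B_r^+
\]
along a subsequence. By Lemmata \ref{bub} and \ref{decay},
$\sup_{\Rp\setminus B_r}v_j<1$ for large $j$, and so $\sup_{B_r^+}v_j=1$. Hence
$\sup u_j>1$, which contradicts the normalization.
\end{proof}

\end{document}
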